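\documentclass{article}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{THRESHOLD FOR SUSTAINED IMAGINARY FIELDS}

\bigskip

Novikov's quaternion model of automatic and conscious processes is studied with real inputs of arbitrary time dependence. The exact input amplitude needed to sustain the imaginary field is found for every value of the relaxation coefficient. No waveform has a lower threshold than the constant one. The smallest possible size of a sustained field is also determined.

\bigskip

A field that fades whatever is done to the system can leave only a transient trace in measurements. So, for a model with a hidden imaginary component, it is natural to ask how strong an input must be to keep this component alive, and whether a well-designed signal can do so more cheaply than a steady one. We answer both questions for the spatially uniform quaternion model of the cortex. The results concern the equations and do not depend on their interpretation.

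The model was introduced by Novikov with a complex field [1], extended to quaternions [2], and supplied with an external excitation [3,4]. In [4] it is observed that a zero imaginary field stays zero under real input, and that the field decays if the firing of neurons is switched off. For working neurons it is suggested that the effect of an input depends on its spectral content as well as on its amplitude. No criterion for survival or decay is given in that case, and we know of none obtained since. Quaternion differential equations have been studied mainly with polynomial nonlinearities [5]. Our main tool, a measure expanded by the flow, is due to Rantzer [6] and has been extended to time-dependent systems [7]. Hyperbolic metrics are used for contraction of holomorphic flows in [8]. The new step here is the construction of one expanded measure that serves for all inputs up to the exact threshold.

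The equation for the quaternion $q=\alpha+i_p\psi_p$ is [4]:
\begin{equation}
\dot q+kq=\tanh(q+s)+\phi ,\qquad k>0 \tag{1}
\end{equation}
We take the sensory input $s(t)$ real, bounded and Lipschitz, and the excitation $\phi(t)$ real, bounded and measurable. The imaginary part of $\tanh(q+s)$ is parallel to the vector $\psi$, so the direction of $\psi$ is conserved. The complex variable $z=x+iy=\alpha+s+i|\psi|$ obeys
\begin{equation}
\dot z=g(z)+c(t),\qquad g(z)=\tanh z-kz,\qquad c=\phi+ks+\dot s \tag{2}
\end{equation}
We call $c$ the input and $M=\sup|c|$ its amplitude. Null sets in the half-plane $y>0$ correspond to null sets of quaternions. A solution ends if it reaches a pole of $\tanh z$.

To state the results, put
\begin{equation}
\Lambda(y)=\frac{1-2y\cot 2y}{2y^2} \tag{3}
\end{equation}
On $(0,\pi/2)$ this function increases from $2/3$ to $\infty$, since its Taylor coefficients in $y^2$ are positive. For $k>2/3$ define $y_*\in(0,\pi/2)$ and $x_*>0$ by
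\begin{equation}
\Lambda(y_*)=k,\qquad \cosh 2x_*=\frac{\sin 2y_*}{ky_*}-\cos 2y_* \tag{4}
\end{equation}
The threshold is
\begin{equation}
a(k)=\begin{cases}\sqrt{1-k}-k\operatorname{artanh}\sqrt{1-k}, & k\le 2/3\\[3pt]
\sqrt{1-k+k^2y_*^2}-kx_*, & k>2/3\end{cases} \tag{5}
\end{equation}
We prove three statements.

Firstly, \emph{if $M<a(k)$, then, whatever the shape of $c(t)$, for almost every $q(0)$ the solution exists for all $t\ge0$ and has the following properties:}

\emph{(i) for every $\delta>0$, the total time in $[0,T]$ with $|\psi|\ge\delta$ is $O(\log T)$ as $T\to\infty$;}

\emph{(ii) $\psi\to0$ exponentially if $k\le2/3$ or $k>1$;}

\emph{(iii) $\psi\to0$ for every $k$ if $c$ is periodic.}

Secondly, \emph{the threshold is exact. For constant $s,\phi$ with $|c|>a(k)$, an open set of solutions converges to steady states with $\psi\neq0$. The number of attracting spheres of such states equals the number of $n\ge0$ with $a_n<|c|$. Here $a_0=a(k)$, and for $n\ge1$ the value $a_n$ is given by (4) and the second line of (5), with the root of $\Lambda=k$ taken in $(n\pi,n\pi+\pi/2)$.}

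Thirdly, \emph{for $k>2/3$ and an input of any finite amplitude, almost every solution with $\limsup_{t\to\infty}|\psi|<y_*$ has properties (i)--(iii). The number $y_*$ cannot be increased.}

\bigskip

For the proofs, write $\tanh z=w=u+iv$, so that
\begin{equation}
u=\frac{\sinh2x}{\cosh2x+\cos2y},\qquad v=\frac{\sin2y}{\cosh2x+\cos2y},\qquad g'=1-k-w^2 \tag{6}
\end{equation}
For $x>0$ these formulas give
\begin{equation}
\tanh x\le u\le\coth x,\qquad |v|\le\frac1{\sinh2x},\qquad u^2=1-v^2-2v\cot2y \tag{7}
\end{equation}
the last for $\sin2y\ne0$. Put $m(y)=\tan y-ky$. Where $\sin2y>0$ we have $\dot y=v-ky\le m(y)$. Equation (2) is invariant under $(x,c)\to(-x,-c)$.

We begin with the second statement. A steady state with $x,y>0$ requires $v=ky$ and $c=-g(z)$. The first condition reads
\begin{equation}
\cosh2x=\frac{\sin2y}{ky}-\cos2y \tag{8}
\end{equation}
It has a solution $x>0$ exactly when $m(y)>0$. By convexity of $m$, this gives one arc over each interval $\theta_n<y<n\pi+\pi/2$, $n\ge0$. Here $\theta_0=0$ if $k\le1$. In all other cases $\theta_n>n\pi$, $m(\theta_n)=0$ and $m'(\theta_n)>0$. On the arcs, by (6) and (7),
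\begin{equation}
g'=b(y)-2iuv,\qquad b(y)=2ky^2\,[k-\Lambda(y)] \tag{9}
\end{equation}
Since $g$ is real on an arc, $dz=dg/g'$ gives $dg/dy=|g'|^2/(2uv)>0$. At the upper end $x\to0$ and $u\to\infty$, so $g\to\infty$. At the lower end $x\to0$ and $g\to0$, except when $n=0$ and $k<1$. In that case
\begin{equation}
x\to x_f=\operatorname{artanh}\sqrt{1-k},\qquad g\to g(x_f)=\max_{x\ge0}g(x) \tag{10}
\end{equation}
Thus each arc carries at most one steady state for a given $c<0$. States with $x<0$ are mirror images, with $c>0$. Non-real states with $x=0$ have $c=0$ and $g'=m'(\theta_n)>0$, so they repel.

A simple zero of a holomorphic vector field is linearizable [9], so a state attracts exactly when $b<0$. For $y\ge\pi$,
\[
y\Lambda'=2+2\cot^22y+\frac{\cot2y}{y}-\frac1{y^2}\ge2-\frac9{8y^2}>0
\]
Hence $\Lambda$ increases to $\infty$ along every arc. If $n=0$ and $k\le2/3$, then $b<0$ on the whole arc, and it carries an attracting state exactly when $|c|>g(x_f)=a(k)$. In all other cases $b>0$ near the lower end, because $\Lambda(0)=2/3<k$ or $b(\theta_n)=m'(\theta_n)>0$. So $b$ changes sign once. At that point $u^2=1-k+k^2y^2$ and $g=u-kx=a_n$, and the state attracts exactly when $|c|>a_n$. Rotating $\psi$ turns each state into a sphere. This proves the second statement. It also shows that for $k>2/3$ every $|\psi|\in(y_*,\pi/2)$ occurs in an attracting state, so $y_*$ in the third statement cannot be increased.

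\bigskip

Let now $c(t)$ be arbitrary. The lines $y=n\pi/2$, $n\ge1$, can be crossed only downward, since $v=0$ on them. Also $d|x|/dt\le\coth|x|-k|x|+M$. So the rectangles $|x|\le R$, $0<y<n\pi/2$ are forward invariant for large $R$, and all solutions are bounded.

The map $\Phi_t:z(0)\mapsto z(t)$ is holomorphic and injective on its domain, with $d\log|\Phi_t'|/dt=\operatorname{Re}g'$. Given a weight $W(|x|,y)$, it multiplies the measure $d\nu=e^{2W}dx\,dy$ by the factor
\begin{equation}
\exp\Big(2\int_0^tG\,dt'\Big),\qquad G=\operatorname{Re}g'+\frac{dW}{dt} \tag{11}
\end{equation}
By symmetry it is enough to compute $G$ for $x>0$. The result remains valid at almost all times with $x=0$, because $\dot x=0$ at almost all such times. Preimages of null sets under $\Phi_t$ are null, so any argument may be restarted at a later time. Formula (11) has two consequences.

(A) \emph{Solutions that eventually stay in a set of finite $\nu$-measure on which $G\ge\gamma>0$ form a null set.} Indeed, the measure of such solutions would grow at least as $e^{2\gamma t}$.

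(B) \emph{Let $B$ be a bounded part of the strip $0<y<\pi/2$. Suppose that for each $\delta>0$ the set $B_\delta=B\cap\{y\ge\delta\}$ has finite $\nu$-measure, and $G\ge\gamma(\delta)>0$ on it. Then almost every solution that eventually stays in $B$ satisfies (i) and (iii), and decays exponentially if $k>1$.}

To prove (B), let $Z$ be the set of initial values whose solutions stay in $B$. Let $L(t)$ be the time spent in $B_\delta$ up to $t$, so that $\dot L$ is the indicator of $y(t)\ge\delta$. By (11) and injectivity,
\begin{equation}
\int_Ze^{2\gamma L(t)}\,\dot L(t)\,d\nu\le\nu(B_\delta) \tag{12}
\end{equation}
Multiply by $(1+t)^{-2}$ and integrate over $t>0$. For almost every point of $Z$ the time integral is finite. Hence $e^{2\gamma L(T)}=O(T^2)$, which is (i). If $k>1$, then by (i) the solution reaches $y<\theta_0$, and $\dot y\le m(y)$ gives exponential decay.

Suppose that $c$ has period $\tau$. Let $K$ be the set of points of $Z\cap B_\delta$ that return to $B_\delta$ infinitely often under $\Phi_\tau$. The first-return map $K\to K$ is injective. In the strip $\dot y\ge-ky$, so this map multiplies $\nu$ by at least $\exp[2\tau\gamma(\delta e^{-k\tau})]>1$. As $\nu(K)$ is finite, it is zero. Thus $y(j\tau)\to0$ almost everywhere in $Z$. The same inequality $\dot y\ge-ky$ then gives $y(t)\to0$, and (B) is proved.

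The third statement follows at once. Take $W=-\log\sin2y-2ky^2$. The input drops out of $G$, and (7) gives
\begin{equation}
G=1-k-u^2+v^2-(2\cot2y+4ky)(v-ky)=2(v-ky)^2+b(y) \tag{13}
\end{equation}
Since $b>0$ on $(0,y_*)$, we can apply (B) to the rectangles $|x|\le R$, $0<y\le y_1$, with $y_1\uparrow y_*$ and $R\to\infty$.

\bigskip

For the first statement we start with the weight
\[
W=\log|\cosh z|+\tfrac k2(x^2-y^2)+M|x|
\]
For $x>0$ we have $dW/dt=\operatorname{Re}[(w+kz+M)(w-kz+c)]$, and so
\[
G=1-k-\operatorname{Re}(kz+M)^2+(c+M)(u+kx+M)
\]
The last term is nonnegative. Therefore, for either sign of $x$,
\begin{equation}
G\ge1-k+k^2y^2-(k|x|+M)^2 \tag{14}
\end{equation}

This shows first that almost no solution reaches a pole. In an invariant rectangle $d(\cosh^2z)/dt$ is bounded. So a solution that ends at a time in $(j\varepsilon,(j+1)\varepsilon]$ lies at time $j\varepsilon$ in the set $|\cosh z|^2\le C\varepsilon$. This set has $\nu$-measure $O(\varepsilon^2)$. By (14), $G$ is bounded below, so the corresponding initial values also have measure $O(\varepsilon^2)$, uniformly for $j\varepsilon\le T$. The sum over these $j$ is $O(\varepsilon)$, and $\varepsilon$ is arbitrary.

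Let $k\le2/3$ and $M<a$. We have $g(x_f)=a$ and $kx_f+a=\sqrt{1-k}$. So there is $x_1>x_f$ with
\[
g(x_1)>M,\qquad (kx_1+M)^2<1-k
\]
By (14) and (A), almost every solution leaves the slab $|x|\le x_1$. It cannot return, since by (7) $\dot x\ge g(x_1)-M>0$ at $x=x_1$, and symmetrically at $-x_1$. Outside the slab $\cosh2x>2/k-1\ge2$. The Cusa inequality [10] then gives
\[
\frac{\sin2y}{2y}\le\frac{2+\cos2y}{3}\le\frac{\cosh2x+\cos2y}{\cosh2x+1}
\]
This means that $v/y\le\operatorname{sech}^2x\le\operatorname{sech}^2x_1<k$. Hence $y$ decays exponentially, which proves the first statement for $k\le2/3$.

From now on $k>2/3$ and $M<a$. By (5), $a^2<(3/4+\pi^2/4)k^2$, so $M<1.8k$. We show that almost every solution enters the strip $y<\pi/2$. Where $\sin2y\le0$ we have $\dot y\le-ky$. So a global solution that never enters this strip eventually stays in $n\pi<y<n\pi+\pi/2$ for some $n\ge1$. It must keep $y\ge\theta_n$, since otherwise $\dot y\le m(y)$ would take it out. As $\tan\theta_n>k\pi>2$, its $y$ is confined to an interval of length less than $1/2$, and $y>4.2$. When $|x|\ge1/2$, the bounds (7) give $v<1.3k$ and $|u|<3.3k$, so
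\[
\dot y<-2.9k,\qquad d|x|/dt<5.1k
\]
A visit to $|x|\ge1/2$ therefore lasts less than $1/(5.8k)$ and increases $|x|$ by less than $1$. So eventually $|x|<3/2$. There (14) gives $G\ge1-k+(4.2^2-3.3^2)k^2>0$, and by (A) these solutions form a null set.

\bigskip

It remains to find a weight that satisfies (B) in the strip $0<y<\pi/2$ for all $M<a$. We obtain it from the critical constant input $c=-a$. Put $F=g-a$, and let $\Sigma$ be the half-strip $x\ge0$, $0\le y\le\pi/2$. On the left side $\operatorname{Re}F=-a<0$. On the top $\operatorname{Im}F=-k\pi/2$. On the bottom $F<0$: for $k\ge1$ this holds because $g\le0$, and for $k<1$ because $g$ increases along the arc from the value (10) to $a$. Thus the only zero of $F$ in $\Sigma$ is $z_*=x_*+iy_*$. By (9), $F'(z_*)=-i\omega$ with $\omega>0$. Introduce the linearizing coordinate [9]:
\begin{equation}
U(z)=\exp\Big(-i\omega\int_0^z\frac{d\zeta}{F(\zeta)}\Big),\qquad FU'=-i\omega U \tag{15}
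\end{equation}
The residue of $-i\omega/F$ at $z_*$ is $1$. So $U$ is single-valued and holomorphic near $\Sigma$, including the corner pole $i\pi/2$ of $F$, and has a simple zero at $z_*$. In $\Sigma$ its derivative vanishes only at that corner.

Write $|U|=e^{-\omega h}$, so that $h_x=-\operatorname{Im}(1/F)$ and $h_y=-\operatorname{Re}(1/F)$. On the bottom $h=0$, and therefore $h\to0$ uniformly as $x\to\infty$. On the left side $h_y=a/|F|^2$, so $0<h\le y/a$ for $y>0$. On the top $h_x<0$, so $h>0$. By the maximum modulus principle, $|U|<1$ throughout $\Sigma$ for $y>0$. We take the pullback of the Poincar\'e metric of the unit disc [11]:
\begin{equation}
W=\log\frac{|U'|}{1-|U|^2},\qquad \Delta W=4e^{2W} \tag{16}
\end{equation}
and extend $W$ evenly in $x$. It is smooth in $\Sigma$, including $z_*$, away from the bottom and the pole. Write $F\cdot\nabla=\operatorname{Re}F\,\partial_x+\operatorname{Im}F\,\partial_y$. By (15) the flow of $F$ rotates $U$, and hence
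\begin{equation}
\operatorname{Re}F'+F\cdot\nabla W=0 \tag{17}
\end{equation}
The actual velocity is $F+(c+a)$. Thus, for $x>0$,
\begin{equation}
G=(c+a)P,\qquad P=W_x \tag{18}
\end{equation}
Since $c+a\ge a-M>0$, everything depends on the sign of $P$. We claim that \emph{$P$ has a positive lower bound on each bounded part of $\Sigma\cap\{y\ge\delta\}$.}

Differentiation of (16) in $x$, with the use of (15), gives
\begin{equation}
\Delta P=8e^{2W}P,\qquad P=-\operatorname{Re}\frac{F'}F+\omega\coth(\omega h)\operatorname{Im}\frac1F \tag{19}
\end{equation}
the second formula holding for $z\ne z_*$. On the left side and on the top $F'$ is real. So differentiation of (17) in $x$ gives, on these two sides,
\begin{equation}
\operatorname{Re}F''+F'P+F\cdot\nabla P=0 \tag{20}
\end{equation}

We first examine the limits of $P$. As $y\to0$ with bounded $x$,
\[
h=-\frac y{F(x)}+O(y^2),\qquad \operatorname{Im}\frac1F=-\frac{yF'(x)}{F(x)^2}+O(y^2)
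\]
so the two terms of $P$ in (19) cancel and $P\to0$. For large $x$ we have $\operatorname{Im}F<0$ at all $y>0$, while $F'/F\to0$. Hence $\liminf P\ge0$ as $x\to\infty$. Near the pole, with $\zeta=z-i\pi/2$,
\[
F=\zeta^{-1}-a-ik\pi/2+O(\zeta),\qquad P=\operatorname{Re}\zeta^{-1}+a+o(1)
\]
so $\liminf P\ge a$ there.

If $P$ took a negative value, it would therefore attain a negative minimum, either inside $\Sigma$, or on the top, or on the left side. Inside this is impossible, since (19) would give $\Delta P<0$.

On the top, $F'=-k-1/\sinh^2x<0$ and $F''=2\cosh x/\sinh^3x>0$. At a minimum $P_x=0$ and $P_y\le0$, so $F\cdot\nabla P\ge0$. For $P\le0$ the left side of (20) is then positive, which is a contradiction.

On the left side, $F=-a+im(y)$, $F'=m'(y)$ and $\operatorname{Re}F''=0$. At a point with $m'\le0$, strict convexity gives $m/y<m'\le0$. Using $\omega\coth(\omega h)>1/h\ge a/y$, we get from (19)
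\[
|F|^2P=am'-\omega\coth(\omega h)\,m>a\,(m'-m/y)>0
\]
So a negative minimum must have $m'>0$. There $P_y=0$ and $P_x\ge0$, and the left side of (20) equals $m'P-aP_x<0$. This is again a contradiction.

Hence $P\ge0$. It is positive near the pole, so by the strong maximum principle [12] it is positive inside $\Sigma$. A zero on the top is excluded by the argument above. At a zero on the left side we would have $P_y=0$, and then $P_x=0$ by (20), contrary to Hopf's lemma [12]. Compactness and the limit at the pole now give the claim.

By (18), $G\ge(a-M)P$ has a positive lower bound on each $B_\delta$, where $B$ is the invariant rectangle $|x|\le R$, $0<y<\pi/2$. By (16), $e^W$ is bounded on $B_\delta$. So (B) applies. Almost every solution enters such a rectangle and stays in it, and the proof of the first statement is complete.

\bigskip

The exceptional initial values cannot be removed. For $c=0$ there are repelling steady states $i\theta_n$, and the solutions with $x=0$, $\theta_0<y<\pi/2$ reach a pole in finite time. For $k>2/3$ the strict inequality $M<a$ is also needed, since at $c=-a$ the point $z_*$ is surrounded by periodic solutions with $\psi\ne0$.

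From the point of view of testing the model, the results make precise the suggestion in [3,4] about spectral content. The spectrum of the sensory input matters through the combination $ks+\dot s$. For example, $s=\varepsilon\sin\Omega t$ with $\phi=0$ cannot sustain the field when $\varepsilon\sqrt{k^2+\Omega^2}<a(k)$. Once the amplitude of $c$ is fixed below $a(k)$, no choice of shape helps. The threshold tends to $1$ as $k\to0$ and grows as $\pi k/2$ for large $k$. Under constant input the sustained field appears with zero size at the threshold when $k\le2/3$, and with the finite size $y_*$ when $k>2/3$.

Two questions are left open. For $2/3<k\le1$ and non-periodic input below the threshold, (i) allows increasingly rare bursts of $\psi$, and we do not know whether they can recur forever on a set of positive measure. The spatially nonuniform equation of [4] does not reduce to a planar flow, and its threshold is not determined here.

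\bigskip

\textbf{References}

\bigskip

[1] E. A. Novikov, Towards modeling of consciousness, arXiv:nlin/0309043

[2] E. A. Novikov, Quaternion dynamics of the brain, arXiv:nlin/0311047

[3] E. A. Novikov, Manipulating consciousness, arXiv:nlin/0403054

[4] E. A. Novikov, Imaginary fields, arXiv:nlin/0502028

[5] J. Campos and J. Mawhin, Periodic solutions of quaternionic-valued ordinary differential equations, Ann. Mat. Pura Appl. \textbf{185}, S109 (2006); X. Zhang, Global structure of quaternion polynomial differential equations, arXiv:1407.7941

[6] A. Rantzer, A dual to Lyapunov's stability theorem, Systems Control Lett. \textbf{42}, 161 (2001). In the plane the idea goes back to Dulac's criterion.

[7] \'A. Casta\~neda, P. Monz\'on, and G. Robledo, Nonuniform contractions and density stability results via a smooth topological equivalence, arXiv:1808.07568; S. Tripathi and \"O. Karabacak, Construction of Lyapunov density for nonautonomous dynamical systems on hypertorus, arXiv:2606.26846

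[8] S. Sarkar, Contraction analysis of holomorphic dynamical systems via the intrinsic Kobayashi metric, arXiv:2608.07551

[9] L. Brickman and E. S. Thomas, Conformal equivalence of analytic flows, J. Differential Equations \textbf{25}, 310 (1977). Near a simple zero $z_0$, the equation $\dot z=F(z)$ is conformally equivalent to $\dot U=F'(z_0)U$.

[10] The classical inequality $3\sin\eta/(2+\cos\eta)\le\eta$ holds for all $\eta\ge0$, because the derivative of its left side is $1-(1-\cos\eta)^2/(2+\cos\eta)^2$.

[11] L. V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, 1973, Ch. 1

[12] D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 1983, Lemma 3.4 and Theorem 3.5. If $P\ge0$, $P\not\equiv0$ and $\Delta P=VP$ in a domain, with $V\ge0$ locally bounded, then $P>0$ inside. At a smooth boundary point where $P$ is $C^1$ and vanishes, and near which $V$ is bounded, the inward normal derivative of $P$ is positive.

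\end{document}
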